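\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathrm B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\begin{center}
{\LARGE\bf Attractors and Expansion for Rough Brownian Flows:\\[2mm] an Exact Integral Test}
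\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}\small
\noindent{\slshape\bfseries Summary.}
We determine how regular the noise of a stochastic differential equation on $\R^d$ must be for sets to spread at most linearly and for a strong inward drift to produce a random attractor. Let the diffusion coefficient be bounded, with concave modulus of continuity $\mu$, and let the drift be the sum of a one-sided Lipschitz field and a bounded measurable field. If $\int_0^1\mu(r)^{4/3}r^{-5/3}\dd r<\infty$, then linear growth and attraction hold for all solutions at once, without ellipticity or uniqueness, and every such equation with locally Lipschitz coefficients is strongly complete. If the integral diverges and $d\ge3$, then there is a smooth equation with modulus $\mu$ and arbitrarily strong inward drift under which a bounded set reaches infinity in finite time. In particular, every H\"older exponent above $1/2$ suffices and $1/2$ does not. The proof uses a Lyapunov function for the $N$-point motion, built from {\em entropies at all scales}, whose drift is bounded independently of $N$.
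\end{quote}

\section{Introduction}

In a standard model for a pollutant carried by a turbulent fluid, all particles solve the same stochastic differential equation (SDE)
\begin{equation}\label{sde}
\dd X_t=b(X_t)\dd t+M(\mathrm dt,X_t),
\end{equation}
where the Gaussian field $M$ is a Brownian motion in time. A single particle diffuses. A set, however, may contain exceptional particles which are pushed in the same direction again and again, and its diameter can grow linearly \cite{CSS99,SS02}. For bounded Lipschitz coefficients it grows no faster \cite{CSS00,LS01,S09}. Dimitroff and Scheutzow \cite{DS} turned this speed limit into a criterion for the long-time behaviour. An inward drift above a threshold $\beta_0$ yields a {\em random attractor}, and an outward drift above $\beta_0$ makes large balls expand linearly.

These upper bounds rest on moment estimates for the distance of two particles, and they blow up with the Lipschitz constant. This excludes the velocity fields that motivate the model. A turbulent velocity is only H\"older continuous, and in Kraichnan's model even particles which start at the same point can separate \cite{LJR02}. Some uniform regularity is nevertheless needed: Li and Scheutzow \cite{LiS} found an SDE with bounded smooth coefficients which carries a bounded set to infinity in finite time. We ask how much.

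The answer is an integral test. For a modulus of continuity $\mu$ put
\begin{equation}\label{V}
V=V(\mu):=\bigg(\int_0^1\Big(\frac{\mu(r)^2}{r}\Big)^{2/3}\,\frac{\mathrm dr}{r}\bigg)^{3/2}.
\end{equation}
Theorem \ref{main} shows that linear growth, attraction and expansion all hold if the noise has a modulus with $V<\infty$. The threshold $\beta_0$ involves no derivative of the noise, and the bounds apply to any countable family of weak solutions. Theorem \ref{converse} shows that, for $d\ge3$, no modulus with $V=\infty$ even guarantees a global flow. For $\mu(r)=r^\alpha$ the test reads $\alpha>1/2$. For $\mu(r)=\sqrt r\,(\log\frac1r)^{-q}$ near zero it reads $q>3/4$.

The following heuristic, which the proofs do not use, explains the exponents. Suppose that, by choosing among the available particles, we can steer with speed $v_r$ at spatial scale $r$. We then get a new choice after time $r/v_r$, and each choice gains a distance $\mu(r)\sqrt{r/v_r}$. This produces the speed $\mu(r)\sqrt{v_r/r}$. Steering motions at different dyadic scales are orthogonal, so a total speed $v$ permits $\sum v_r^2\le v^2$. The best allocation produces a speed of order $\sqrt{vV}$, and the process sustains itself only if $v$ is at most of order $V$.

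To prove the upper bound we replace the position of the outermost of $N$ particles by a smooth function $\Phi$ of all positions. It is a maximum over probability weights on the particles, with a reward for entropy at each scale. We show that the drift of $\Phi$ is bounded uniformly in $N$. Several ingredients are borrowed. Smoothing a maximum by entropy is familiar from Gaussian comparison arguments \cite{Ch05}, and functionals of weights at many scales from majorizing measures \cite{T14}. Observing a point through Gaussian noise of decreasing size is the device of \cite{GSV05} and of stochastic localization \cite{E13}. The exponent $3/4$, and the orthogonality behind it, go back to the matching theorem of Leighton and Shor \cite{LSh89}, whose greedy construction we adapt for the lower bound. A related $4/3$ law for fronts in stirred fluids was predicted in \cite{KA92}.

Section \ref{setup} fixes the assumptions. Section \ref{results} states the results and compares them with earlier work, and Section \ref{proofs} proves them. The Appendix contains the entropy computations and an elementary lemma on moduli of continuity.

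\section{Set-up and preliminaries}\label{setup}

We work on a filtered probability space with time axis $\R$ which satisfies the usual conditions. Let $M$ be an $\R^d$-valued martingale field in the sense of Kunita \cite{Ku90}, with
\[
\mathrm d\langle M(\cdot,x),M(\cdot,y)\rangle_t=a(x,y)\dd t
\]
for a deterministic matrix function $a$. Put $\A(x,y):=a(x,x)-a(x,y)-a(y,x)+a(y,y)$. For an equation $\mathrm dX=b(X)\dd t+\sigma(X)\dd W$ we have $\tr\A(x,y)=|\sigma(x)-\sigma(y)|^2$. Here and below $|\cdot|$ is the Euclidean or Hilbert--Schmidt norm, and $\B_r$ is the closed ball of radius $r$ about the origin.

A {\em modulus} is a continuous, concave, nondecreasing function $\mu$ on $[0,\infty)$ with $\mu(0)=0<\mu(1)$. Concavity gives
\begin{equation}\label{conc}
\mu(tr)\le(1\vee t)\,\mu(r),\qquad \mu(1)(r\wedge1)\le\mu(r).
\end{equation}

\noindent\textbf{Condition (H1)} {\it For a modulus $\mu$ and constants $\lambda,\kappa\ge0$:
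\begin{itemize}
\item[\rm(i)] $\tr\A(x,y)\le\mu(|x-y|)^2$ for all $x,y$;
\item[\rm(ii)] $b=\hat b+\tilde b$, where both fields are measurable and locally bounded, $|\tilde b|\le\kappa$, and\\ $(x-y)\cdot(\hat b(x)-\hat b(y))\le\lambda|x-y|^2$ for all $x,y$.
\end{itemize}}

\noindent\textbf{Condition (H2)} {\it $\tr a(x,x)\le\mu(1)^2$ for all $x$.}
\medskip

Condition (H2) only says that the noise is bounded, since adding a linear function to $\mu$ does not affect the finiteness of $V$. The conditions on the radial drift are those of \cite{DS}.
\medskip

\noindent\textbf{Condition (H3$^\beta$)} $\ \limsup_{|x|\to\infty}\frac x{|x|}\cdot b(x)\le\beta$.
\medskip

\noindent\textbf{Condition (H3$_\beta$)} $\ \liminf_{|x|\to\infty}\frac x{|x|}\cdot b(x)\ge\beta$.
\medskip

These conditions do not make \eqref{sde} well posed, so we state our estimates for whichever solutions exist. A {\em cloud} is a countable family of continuous adapted processes $(X^i_t)_{t\ge s_i}$, with deterministic starting times $s_i$, each of which solves \eqref{sde}. The filtration may be larger than the one generated by $M$, and different members may start at the same point. We use only that $X^i$ has drift $b(X^i)$ and that $\mathrm d\langle X^i,X^k\rangle=a(X^i,X^k)\dd t$.

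\subsection{Flows and attractors}

The coefficients are {\em locally Lipschitz} if $b$ is, and if $\tr\A(x,y)/|x-y|^2$ is bounded on bounded sets. Then \eqref{sde} generates a maximal local flow $\phi_{s,t}(x)$, which is jointly continuous up to explosion \cite[Theorem 4.7.1]{Ku90}. The equation is {\em strongly complete} if, almost surely, there is no explosion for any $(s,x)$. In that case we regard $\phi$ as a continuous random dynamical system \cite{AS95,KS97}.

A {\em random attractor} is a random compact set which is strictly invariant under the flow and attracts $\phi_{-t,0}(B)$ as $t\to\infty$, almost surely, for every bounded set $B$. We use the criterion of Crauel and Flandoli \cite[Theorem 3.11]{CF94}: if a random compact set contains $\phi_{-t,0}(B)$ for each bounded $B$ and all sufficiently large $t$, then an attractor exists and lies in that set.

\section{Main Result}\label{results}

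\begin{theo}\label{main}
There is a constant $C_d$, depending only on $d$, with the following property. Assume {\rm(H1)}, {\rm(H2)} and $V<\infty$, and put
\[
\beta_0:=C_d\Big(V+\sqrt{V(\kappa+\lambda)}\Big).
\]
In the statements below, the constants $c,C>0$ do not depend on the cloud.
\begin{itemize}
\item[\rm a)] Assume {\rm(H3$^\beta$)} and let $\gamma>(\beta+\beta_0)^+$ and $r>0$. Every cloud started in $\B_r$ at time $0$ satisfies
\[
\P\big\{|X^i_t|>\gamma t+u\text{ for some $i$ and some $t\ge0$}\big\}\le C\ee^{-cu},\qquad u\ge0.
\]
\item[\rm b)] Assume {\rm(H3$^\beta$)} and let $0\le\gamma<-\beta-\beta_0$. Every cloud with $s_i\le0$ and $|X^i_{s_i}|\le\gamma|s_i|$ satisfies
\[
\P\big\{\sup\nolimits_i|X^i_0|>u\big\}\le C\ee^{-cu},\qquad u\ge0.
\]
\item[\rm c)] Assume {\rm(H3$_\beta$)} and let $0\le\gamma<\beta-\beta_0$. For all $r>0$, every cloud started at time $0$ with $|X^i_0|\ge r$ satisfies
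\[
\P\big\{|X^i_t|\le1+\gamma t\text{ for some $i$ and some $t\ge0$}\big\}\le C\ee^{-cr}.
\]
\item[\rm d)] If the coefficients are locally Lipschitz, then \eqref{sde} is strongly complete. In the situation of {\rm a)}, almost surely
\[
\limsup_{t\to\infty}\frac1t\sup_{x\in\B_r}|\phi_{0,t}(x)|\le(\beta+\beta_0)^+.
\]
In the situation of {\rm b)}, the set $\bigcup_{t\ge0}\phi_{-t,0}(\B_{\gamma t})$ is almost surely bounded and $\phi$ has a random attractor. In the situation of {\rm c)},
\[
\P\big\{\B_{\gamma t}\subseteq\phi_{0,t}(\B_r)\text{ for all }t\ge0\big\}\ge1-C\ee^{-cr}.
\]
\end{itemize}
\end{theo}

\begin{theo}\label{converse}
Let $d\ge3$ and let $\mu$ be a modulus with $V=\infty$. For all $\kappa>0$ and $\beta\in\R$ there is an SDE with bounded $C^\infty$ coefficients, driven by two Brownian motions, with the following properties. It satisfies {\rm(H1)} with $\lambda=0$, as well as {\rm(H2)} and {\rm(H3$^\beta$)}. For some $T<\infty$ and some cloud started in $\B_4$ at time $0$,
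\[
\P\big\{\sup\nolimits_i\sup\nolimits_{t\le T}|X^i_t|=\infty\big\}\ge\tfrac12 .
\]
In particular, the equation is not strongly complete.
\end{theo}

The estimates behind Theorem \ref{main} also show that Richardson's law for the separation of two particles bounds the diameter of a whole cloud.

\begin{coro}\label{rich}
Let $b=0$ and $\tr\A(x,y)\le|x-y|^\xi$, where $1<\xi<2$. There are $c,C>0$, depending only on $d$ and $\xi$, such that every cloud started at a single point at time $0$ satisfies
\[
\P\Big\{\sup_{s\le t}\sup_{i,k}|X^i_s-X^k_s|>R\Big\}\le C\exp\big\{-cR^{2-\xi}/t\big\},\qquad R,t>0.
\]
\end{coro}

\noindent\textbf{Remark.}
Theorem \ref{main} contains the main theorem of \cite{DS}, apart from the numerical value of the threshold. If the noise is bounded by $\sigma_B$ and has Lipschitz constant $\sigma_L$, rescale space so that the two agree. In the original units our threshold is then of order $\sigma_B(\sigma_L+\sqrt\lambda)$ for fixed $d$, as is theirs.

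Earlier extensions keep a derivative of the noise in some form. The criteria for strong completeness in \cite{Li94,FIZ07,SSch17} restrict the growth of local Lipschitz constants or of moments of the derivative flow. In part d) the local Lipschitz constants may grow arbitrarily fast. Ling and Scheutzow \cite{LingS} obtain linear bounds and attractors for uniformly elliptic noise with Sobolev regularity. They admit locally unbounded drifts, which we do not. Chemnitz, Engel and Scheutzow \cite{CES} find sharp growth conditions for a class of planar shear drifts with additive noise. That mechanism is complementary to the one studied here. The exponent $1/2$ also occurs in the one-dimensional uniqueness theorem of Yamada and Watanabe \cite{YW71}, but with a different integral test, and we make no claim about uniqueness.

Parts a)--c) and Corollary \ref{rich} involve only the laws of finite subfamilies. They therefore apply to the $n$-point motions of the flows of kernels $K_{s,t}$ of Le Jan and Raimond \cite{LJR02,LJR04}. The support of $K_{0,t}(x,\cdot)$ is almost surely the closure of a sequence of conditionally independent samples. Hence, in Kraichnan's model with $\xi>1$, which includes Richardson's value $\xi=4/3$, this support is compact and its diameter is at most of order $t^{1/(2-\xi)}$.

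Theorem \ref{converse} uses three dimensions and an arbitrarily small bounded drift. We do not know the exact test in the plane or for $b=0$. The exponent $1/2$ cannot be lowered in these cases either, if one asks for a bound in terms of the H\"older norm. Indeed, let $M$ generate a smooth isotropic flow under which sets spread with speed at least $v>0$, see \cite{CSS99}. The fields $\eps^\alpha M(t,x/\eps)$, $\eps\le1$, are uniformly $\alpha$-H\"older and give speed at least $\eps^{2\alpha-1}v$.

\section{Proofs}\label{proofs}

We first describe the proof of Theorem \ref{main}. By monotone convergence it suffices to treat finite clouds, with constants independent of the number $N$ of particles. The maximum of $F(X^1),\dots,F(X^N)$ has an upward drift because the leader changes. If we express the maximum through weights $p$ on the particles, this drift becomes a correlation between the noise and the fluctuations of $p$, and we split it into scales. Fluctuations of $p$ which are visible at scale $r$ destroy entropy at that scale. Adding a multiple of this entropy therefore absorbs the corresponding part of the drift. The main difficulty is that selection at fine scales creates entropy at all coarser scales. We control this by orthogonality, which restricts the multipliers only in $\ell^2$.

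Once the Lyapunov function is available, the rest of Theorem \ref{main} follows from one-dimensional martingale estimates. We prove Theorem \ref{converse} at the end of the section.

Let $x=(x^1,\dots,x^N)\in(\R^d)^N$. Matrices $\sigma^i\in\R^{d\times m}$ and vectors $b^i=\hat b^i+\tilde b^i\in\R^d$ are {\em admissible at $x$} if, for all $i$ and $k$,
\begin{gather*}
|\sigma^i|\le\mu(1),\qquad|\sigma^i-\sigma^k|\le\mu(|x^i-x^k|),\\
|\tilde b^i|\le\kappa,\qquad(x^i-x^k)\cdot(\hat b^i-\hat b^k)\le\lambda|x^i-x^k|^2.
\end{gather*}
Let $v_{(n)}:=(\sigma^ie_n)_{i\le N}$ collect the $n$-th columns. For smooth functions $\Phi$ on $(\R^d)^N$ and $F$ on $\R^d$ put
\begin{gather*}
\LL\Phi:=D\Phi[b]+\frac12\sum_{n}D^2\Phi[v_{(n)},v_{(n)}],\qquad\Gamma\Phi:=\sum_{n}\big(D\Phi[v_{(n)}]\big)^2,\\
L^iF:=b^i\cdot\nabla F(x^i)+\tfrac12\tr\big((\sigma^i)^TD^2F(x^i)\sigma^i\big).
\end{gather*}
Under (H1) and (H2), the drifts $b(x^i)$ and the block rows of a square root of $(a(x^i,x^k))_{i,k}$ are admissible. Along a finite cloud, $\Phi$ then has drift $\LL\Phi$ and its quadratic variation grows at rate $\Gamma\Phi$.

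\begin{propo}\label{lyap}
Let $V<\infty$, $N\in\N$ and $\eps\in(0,1]$. Let $F$ be smooth, with $|\nabla F|\le1$ and $D^2F$ of operator norm at most $1$. There are a smooth function $\Phi$ on $(\R^d)^N$ and probability vectors $p=p(x)$ such that, for all $x$ and all data admissible at $x$,
\begin{align}
\max_iF(x^i)\le\Phi(x)&\le\sum_ip^iF(x^i)+C_0\,\eps\log\Big(2+\sum_ip^i|x^i|\Big),\label{size}\\
\LL\Phi(x)&\le\sum_ip^iL^iF+C_0\Big(\frac V\eps+\eps(\kappa+\lambda)\Big),\label{drift}\\
\Gamma\Phi(x)&\le C_0V.\label{qv}
\end{align}
The constant $C_0$ depends only on $d$.
\end{propo}

\begin{proof}
In this proof $C$ depends only on $d$.

{\em Step 1: construction.} For $j\ge0$ put $r_j:=2^{-j}$, $\mu_j:=\mu(r_j)$ and
\[
A:=\sum_{j\ge0}\Big(\frac{\mu_j^2}{r_j}\Big)^{2/3},\qquad q_j:=\frac{\eps}{\sqrt A}\Big(\frac{\mu_j^2}{r_j}\Big)^{1/3},\qquad c_j:=q_jr_j.
\]
By \eqref{conc}, $A^{3/2}\le CV$, and in particular $\mu(1)^2\le CV$. The weights satisfy
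\begin{equation}\label{weights}
\sum_jq_j^2=\eps^2,\qquad c_j\le\eps2^{-j},\qquad\sum_j\frac{c_j\mu_j^2}{r_j^2}\le\sum_j\frac{\mu_j^2}{c_j}=\frac{A^{3/2}}\eps\le\frac{CV}\eps .
\end{equation}
Put $\eta:=\eps/\log(N+1)$ and choose $J$ so large that $\mu_J^2/\eta\le V$.

Given $x$ and a probability vector $p$, introduce an auxiliary index $I$ with law $p$ and an independent standard Brownian motion $B$ in $\R^d$. Put $X:=x^I$ and $Y_j:=X+B_{r_j^2}$. We write $\bE$ and $\|\cdot\|_q$ for the expectation and the $L^q$ norms on this auxiliary space, and we identify a family $(\zeta^i)$ with the random variable $\zeta=\zeta^I$. Let $f_j$ be the density of $Y_j$ and put
\[
H_j(p,x):=-\int f_j\log f_j-\frac d2\log(2\pi\ee r_j^2),\qquad S_j:=-\nabla\log f_j(Y_j),\qquad Q_l:=\sum_{j\le l}c_jS_j .
\]
Thus $H_j$ is the mutual information of $X$ and $Y_j$. Define
\[
\Psi(p,x):=\bE F(X)+\sum_{j=0}^Jc_jH_j(p,x)-\eta\sum_ip^i\log p^i,\qquad\Phi(x):=\max_p\Psi(p,x).
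\]
The first two terms of $\Psi$ are concave and bounded in $p$. The last has infinite inward slope at the boundary of the simplex and a negative definite Hessian in its interior. Hence the maximizer $p(x)$ is unique and interior, and it is smooth in $x$ by the implicit function theorem. From now on $p=p(x)$.

Point masses give the lower bound in \eqref{size}. The upper bound follows from Lemma \ref{entropy}\,a), $c_j\le\eps2^{-j}$ and $\eta\log N\le\eps$.

{\em Step 2: first derivatives.} Since $p$ is a critical point, Lemma \ref{entropy}\,c) gives
\[
D\Phi[v]=\bE\big[v\cdot(\nabla F(X)+Q_J)\big].
\]
By Lemma \ref{scores} and \eqref{weights},
\begin{equation}\label{Q}
\|Q_l\|_4\le C\eps\qquad\text{for all }l.
\end{equation}
Therefore $\Gamma\Phi=|\bE[\sigma^T(\nabla F(X)+Q_J)]|^2\le C\mu(1)^2$, which proves \eqref{qv}. Also $\bE[\tilde b\cdot Q_J]\le C\eps\kappa$, and Lemma \ref{entropy}\,c) gives $\bE[\hat b\cdot Q_J]\le C\lambda\sum_jc_j\le C\eps\lambda$. Hence
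\begin{equation}\label{first}
D\Phi[b]\le\bE[b\cdot\nabla F(X)]+C\eps(\kappa+\lambda).
\end{equation}

{\em Step 3: second derivatives.} Write the derivative of $p^i(x)$ in direction $v_{(n)}$ as $p^ih^i_{(n)}$, and put $h^i:=(h^i_{(n)})_n\in\R^m$. Then $\bE h=0$. Again because $p$ is critical, $D^2\Phi[v_{(n)},v_{(n)}]$ is the second derivative at $t=0$ of
\[
t\mapsto\Psi\big((p^i(1+th^i_{(n)}))_i,\ x+tv_{(n)}\big).
\]
Let $\G_j:=\sigma(Y_0,\dots,Y_j)$ for $j\le J$, and let $\G_{J+1}:=\G_J\vee\sigma(I)$. For a function $\zeta$ of $I$ put $\zeta_j:=\bE[\zeta\,|\,\G_j]$ and $\Delta_l\zeta:=\zeta_l-\zeta_{l-1}$. Then $\zeta_{J+1}=\zeta$. Since $I,Y_J,\dots,Y_0$ is a Markov chain, $\zeta_j=\bE[\zeta\,|\,Y_j]$ for $j\le J$.

Put $w:=\sigma^T\nabla F(X)$. By \eqref{conc}, $|w^i-w^k|\le3\mu(|x^i-x^k|)$. So Lemma \ref{entropy}\,b) gives
\begin{equation}\label{osc}
\|\sigma-\sigma_j\|_4+\|w-w_j\|_4\le C\mu_j,\qquad0\le j\le J.
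\end{equation}
Apply Lemma \ref{entropy}\,d) to each $H_j$ and each column, and sum over the columns. The last term in that lemma is bounded by \eqref{osc} and the Cauchy--Schwarz inequality. We obtain
\begin{align}
\frac12\sum_nD^2\Phi[v_{(n)},v_{(n)}]\le{}&\frac12\bE\tr\big(\sigma^TD^2F(X)\sigma\big)+\bE[w\cdot h]+\sum_{j=0}^Jc_j\,\bE\big[(\sigma-\sigma_j)(h-h_j)\cdot S_j\big]\notag\\
&-\frac14\sum_{j=0}^Jc_j\|h_j\|_2^2-\frac\eta2\|h\|_2^2+C\sum_{j=0}^J\frac{c_j\mu_j^2}{r_j^2}.\label{second}
\end{align}

{\em Step 4: the terms linear in $h$.} Martingale differences are conditionally orthogonal, and $S_j$ is $\G_j$-measurable. Therefore
\begin{align*}
\bE[w\cdot h]&=\bE[w_0\cdot h_0]+\sum_{l=1}^{J+1}\bE[\Delta_lw\cdot\Delta_lh],\\
\sum_{j=0}^Jc_j\,\bE\big[(\sigma-\sigma_j)(h-h_j)\cdot S_j\big]&=\sum_{l=1}^{J+1}\bE\big[(\Delta_l\sigma\,\Delta_lh)\cdot Q_{l-1}\big].
\end{align*}
By \eqref{osc}, $\|\Delta_l\sigma\|_4+\|\Delta_lw\|_4\le C\mu_{l-1}$. Moreover $|w_0|\le\mu_0$, $\|\Delta_lh\|_2\le\|h_l\|_2$ and $\mu_{l-1}\le2\mu_l$. H\"older's inequality with exponents $4,2,4$ and \eqref{Q} bound the sum of the two expressions by
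\[
C\sum_{j=0}^J\mu_j\|h_j\|_2+C\mu_J\|h\|_2\le\frac14\sum_{j=0}^Jc_j\|h_j\|_2^2+\frac\eta2\|h\|_2^2+C\sum_{j=0}^J\frac{\mu_j^2}{c_j}+\frac{C\mu_J^2}\eta .
\]
Insert this in \eqref{second}. The terms containing $h$ cancel. By \eqref{weights} and the choice of $J$, the remaining errors add up to at most $CV/\eps$. Together with \eqref{first} this proves \eqref{drift}.
\end{proof}

We now set $C_d:=2C_0$. For $\eps_0:=1\wedge\sqrt{V/(\kappa+\lambda)}$, the last term in \eqref{drift} is at most $\beta_0$. From here on
\[
F(x):=\sqrt{1+|x|^2},\qquad R_t:=\max_iF(X^i_t),
\]
and $\Phi_t$ is the value of $\Phi$ along a finite cloud. Constants may depend on the coefficients and on the parameters in the statements, but not on the cloud. Let $L$ be the generator of the one-point motion. We have
\begin{equation}\label{LF}
LF\le K+\Lambda F
\end{equation}
for some constant $K$, with $\Lambda=\lambda$ in general and with $\Lambda=0$ under (H3$^\beta$). In the latter case also $\limsup_{|x|\to\infty}LF(x)\le\beta$. The next three lemmas assume (H1), (H2) and $V<\infty$.

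\begin{lemma}\label{long}
Assume {\rm(H3$^\beta$)}, let $\beta'>\beta+\beta_0$, and take $\eps=\eps_0$. There are $\theta>0$, $R_*\ge1$ and $C$ such that, along any finite cloud, the drift of $\exp\{\theta(\Phi_t-\beta't)\}$ is at most $C\ee^{-\theta\beta't}\mathbf 1_{\{R_t\le R_*\}}$.
\end{lemma}

\begin{proof}
Let $3\delta:=\beta'-\beta-\beta_0$. By \eqref{size}, $\sum_ip^i(R_t-F(X^i_t))\le C\log(2+R_t)$. So the particles with $F\le R_t/2$ have total weight at most $2C\log(2+R_t)/R_t$. They satisfy $LF\le K$, and if $R_t$ is large all other particles satisfy $LF\le\beta+\delta$. Hence there is $R_*$ such that $\sum_ip^iLF(X^i_t)\le\beta+2\delta$ whenever $R_t>R_*$. By \eqref{drift} we then have $\LL\Phi\le\beta'-\delta$.

Choose $\theta$ with $\theta C_0V\le2\delta$. By It\^o's formula and \eqref{qv}, the drift of the exponential is nonpositive when $R_t>R_*$. When $R_t\le R_*$, both $\Phi$ and $\LL\Phi$ are bounded above by constants.
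\end{proof}

\begin{lemma}\label{short}
There is $C$ such that the following holds for every finite cloud and all $s\in\R$, $\tau\in(0,1]$, $\rho\ge1$ and $u\ge0$. With probability at least $1-\ee^{-u^2}$, every member with $s_i\le s$ and $F(X^i_s)\le\rho$ satisfies
\[
\sup_{s\le t\le s+\tau}F(X^i_t)\le\ee^{\Lambda\tau}\Big(\rho+C\sqrt\tau\,\big(\log(2+\rho)+u\big)\Big).
\]
\end{lemma}

\begin{proof}
Condition on $\F_s$, keep only the members in question, and use Proposition \ref{lyap} with $\eps=\sqrt\tau$. By \eqref{size}, $\Phi_s\le\rho+C\sqrt\tau\log(2+\rho)$. By \eqref{drift} and \eqref{LF}, the drift of $\Phi$ is at most $\Lambda\Phi+C/\sqrt\tau$. By \eqref{qv} and the exponential martingale inequality, its martingale part exceeds $C\sqrt\tau\,u$ on $[s,s+\tau]$ with probability at most $\ee^{-u^2}$. Gronwall's lemma finishes the proof.
\end{proof}

To make this estimate uniform in $s$ we use one-sided chaining in time, as in \cite{DS}.

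\begin{lemma}\label{chain}
There is $C$ such that the following holds for every cloud, every time interval of length one, and all $\rho\ge1$ and $u\ge0$. With probability at least $1-4\ee^{-u}$, for all $i$ and all $s\le t$ in the interval with $s\ge s_i$,
\[
F(X^i_s)\le\rho\quad\Longrightarrow\quad F(X^i_t)\le C(\rho+u).
\]
Under {\rm(H3$^\beta$)} the bound can be replaced by $\rho+C(\log(2+\rho)+u)$.
\end{lemma}

\begin{proof}
We may take a finite cloud and the interval $[0,1]$. Choose $m_0$ so large that, with probability at least $1-\ee^{-u}$, no $F(X^i)$ oscillates by more than $1$ on a subinterval of length $2^{-m_0}$. Put $\rho_{m_0}:=\rho+1$ and, for $0\le m<m_0$,
\[
\rho_m:=\ee^{\Lambda2^{-m}}\Big(\rho_{m+1}+C2^{-m/2}\big(\log(2+\rho_{m+1})+\sqrt{u+2m}\,\big)\Big),
\]
with $C$ from Lemma \ref{short}. Apply that lemma with $\tau=2^{-m}$ and level $\rho_{m+1}$ at each of the $2^{m+1}$ multiples of $2^{-m-1}$ in $(0,1]$. The exceptional probabilities add up to at most $\sum_m2^{m+1}\ee^{-u-2m}\le3\ee^{-u}$.

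Suppose that $F(X^i_s)\le\rho$ and $s<1$. Let $t_m$ be the smallest multiple of $2^{-m}$ greater than $s$. Then $t_0=1$ and $t_{m+1}\le t_m\le t_{m+1}+2^{-m}$. Off the exceptional events, downward induction on $m$ gives $F(X^i)\le\rho_m$ on $[s,t_m]$.

It remains to bound $\rho_0$ independently of $m_0$. Since $\log(2+\rho_{m+1})\le2\rho_{m+1}$, the discrete Gronwall inequality gives $\rho_0\le C(\rho+u)$. If $\Lambda=0$, apply it instead to $\rho_m-\rho$, using $\log(2+\rho_{m+1})\le\log(2+\rho)+\rho_{m+1}-\rho$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} In a)--c) we may assume that the cloud is finite.

a) Use Lemma \ref{long} with $\beta'=\gamma>0$. The process
\[
\ee^{\theta(\Phi_t-\gamma t)}+C\int_t^\infty\ee^{-\theta\gamma s}\dd s
\]
is a nonnegative local supermartingale. By \eqref{size} its initial value is bounded in terms of $r$. The maximal inequality and $|X^i_t|\le\Phi_t$ give the claim.

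b) Use Lemma \ref{long} with some $\beta'\in(\beta+\beta_0,-\gamma)$. For $n\ge0$ put $\rho_n:=R_*+1+\gamma(n+1)$. Let $\mathcal I_n$ be the set of members which satisfy $F(X^i_s)\le\rho_n$ at some time $s\in[-n-1,-n]$. This set is $\F_{-n}$-measurable. Let $\Phi^{(n)}$ and $R^{(n)}$ belong to the corresponding subcloud.

Let $z\ge0$. By Lemma \ref{chain} and \eqref{size}, outside an event of probability $4\ee^{-z}$,
\[
\Phi^{(n)}_{-n}\le\rho_n+C\big(\log(2+\rho_n)+z\big).
\]
Stop the process of Lemma \ref{long} when $R^{(n)}\le R_*$. Outside a further event of probability $\ee^{-z}$, if $R^{(n)}>R_*$ throughout $[-n,0]$, then
\[
R^{(n)}_0\le\Phi^{(n)}_{-n}+\beta'n+z/\theta\le(\gamma+\beta')n+C\big(\log(2+n)+z\big).
\]
Take $z=u+\delta n$, with $\delta>0$ so small that the right side is at most $C(1+u)$ for all $n$. The exceptional probabilities sum over $n$ to at most $C\ee^{-u}$.

Now suppose that $F(X^i_0)>R_*$, so that $s_i<0$. Let $s$ be the last time in $[s_i,0]$ at which $F(X^i)\le R_*$, or $s=s_i$ if there is no such time. Choose $n$ with $s\in[-n-1,-n)$. Then $i\in\mathcal I_n$ and $F(X^i)>R_*$ on $[-n,0]$. Off the exceptional events we conclude that $F(X^i_0)\le C(1+u)$.

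c) Apply Proposition \ref{lyap} to $-F$ with $\eps=\eps_0$, and put $m_t:=\min_iF(X^i_t)$. By \eqref{size},
\[
-m_t\le\Phi_t\le C-m_t/2.
\]
Let $2\delta:=\beta-\beta_0-\gamma$, and choose $R_*\ge2$ such that $LF\ge\beta-\delta$ on $\{F\ge R_*\}$. Up to the time $\tau:=\inf\{t:m_t\le R_*+\gamma t\}$ we have $\LL\Phi\le-\gamma-\delta$. If $\theta C_0V\le2\delta$, then $\ee^{\theta(\Phi_t+\gamma t)}$, stopped at $\tau$, is a nonnegative supermartingale. On $\{\tau<\infty\}$ its final value is at least $\ee^{-\theta R_*}$. Hence $\P\{\tau<\infty\}\le\ee^{\theta(R_*+C-r/2)}$.

d) By \eqref{LF}, the solution from any fixed $(s,x)$ is global. Apply Lemma \ref{chain} to the cloud started from all rational points $(s,x)$ of $[n,n+1]\times\B_r$, where $n$ and $r$ are integers. Almost surely this cloud is bounded on $[n,n+1]$. By joint continuity of the local flow, the same bound holds for every starting point in this set up to explosion. So no explosion occurs before time $n+1$. The flow property now gives strong completeness.

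By continuity, a) and b) extend from countable dense sets of starting points to all of them. If we take $\gamma>0$ in b), every bounded set lies in $\B_{\gamma t}$ for large $t$. So a random ball is absorbing, and an attractor exists.

Finally apply c) to a countable dense subset of $\partial\B_r$. With probability at least $1-C\ee^{-cr}$, the set $\phi_{0,t}(\partial\B_r)$ misses $\B_{\gamma t}$ for all $t\ge0$. By homotopy invariance, $\phi_{0,t}$ restricted to $\B_r$ then has degree one at the origin, and hence at every point of $\B_{\gamma t}$. All these points lie in $\phi_{0,t}(\B_r)$. \hfill$\Box$
\medskip

\noindent\textbf{Proof of Corollary \ref{rich}.}
Take a finite cloud. Put $Z^i_s:=R^{-1}(X^i-X^1)_{R^{2-\xi}s}$, and stop all these processes when $\max_i|Z^i|=1$. Their coefficients are admissible for $\mu(r)=r^{\xi/2}$ and $\kappa=\lambda=0$, and $L^iF\le1/2$. Nothing else was used in the proof of Lemma \ref{short}. Apply it with $\Lambda=0$, $\rho=1$, $\tau=tR^{\xi-2}$ and $u=c/\sqrt\tau$. If $c$ and $\tau$ are small, it shows that $\max_iF(Z^i)$ reaches $\sqrt2$ by time $\tau$ with probability at most $\ee^{-c^2/\tau}$. This bounds the probability that the diameter exceeds $2R$ by time $t$. Larger values of $\tau$ are covered by the constant $C$. \hfill$\Box$
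\medskip

We turn to Theorem \ref{converse} and assume $V=\infty$. One coordinate $y$ will be steered by a bounded drift, and a second coordinate will collect the noise $f(y)\dd W$. A third coordinate stays constant and selects the steering. Let $\ell_k$, $m_k$, $\alpha_k$ and $f_\K$ be as in Lemma \ref{scales}, and let $W=W^1+\ii W^2$ be a planar Brownian motion. We first show that finitely many steerings suffice to cover a fixed distance in an arbitrarily short time.

\begin{lemma}\label{greedy}
Let $0<t''-t'\le1$ and $\delta>0$. Let $\K_0\subset\N$ be finite and let $k_0$ exceed all its elements. There are a finite set $\K\subset\N\cap[k_0,\infty)$ and a finite family $\Y$ of smooth functions on $[t',t'']$ with the following properties. Each $y\in\Y$ has derivative in $[\frac12,\frac32]$ and satisfies $y(t)=t$ near both endpoints. With $f:=f_{\K_0\cup\K}$ and
\[
Z^y_t:=\Rea\int_{t'}^t\big(f(y(s))-f(s)\big)\dd W_s,
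\]
we have
\[
\P\big\{\text{some $y\in\Y$ satisfies $\inf\nolimits_tZ^y_t\ge-\tfrac15$ and $Z^y_{t''}\ge2$}\big\}\ge1-\delta .
\]
\end{lemma}

\begin{proof}
Put $T:=t''-t'$. We fix a large $A\ge1$ and then a large $k_1\ge k_0$. Since $\alpha_k\le1$ and $\sum\alpha_k=\infty$, there is a set $\K=\{k_1,\dots,k_2\}$ with $A\le\sum_\K\alpha_k\le2A$. Put
\[
\hat\tau_k:=16\,\ell_k\sqrt{A/\alpha_k}=16\sqrt A\,\max\big\{\ell_k,\ \ell_k^{2/3}(\ell_k/m_k)^{2/3}\big\}.
\]
By \eqref{lac}, $\hat\tau_{k+1}\le10^{-4}\hat\tau_k$. For large $k_1$ we can therefore choose powers $n_k$ of two with $\tau_k:=T/n_k\in[\hat\tau_k,2\hat\tau_k)$. Then $n_{k+1}\ge5000\,n_k$, and $n_{k_1}\to\infty$ as $k_1\to\infty$.

Divide $[t',t'']$ into $n_k$ {\em $k$-cells} of length $\tau_k$. The {\em tent} on a $k$-cell is the symmetric piecewise linear bump of height $\ell_k$ supported on it. Its slopes are $\pm\varsigma_k$, where
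\[
\varsigma_k=2\ell_k/\tau_k\le\tfrac18\sqrt{\alpha_k/A},\qquad\sum_\K\varsigma_k^2\le\tfrac1{32}.
\]

We build paths in stages $k=k_1,\dots,k_2$, starting from $y(t)=t$. Before stage $k$ the slope $\dot y$ is constant on each $k$-cell. Call such a cell {\em active} if $|\dot y-1|\le\frac14$ on it. At stage $k$ we may add the tents of any collection of active $k$-cells. Every path built in this way satisfies $|\dot y-1|\le\frac38$.

The derivative of a tent has mean zero on its cell. So the changes of slope at different stages are orthogonal in $L^2$, and $\int(\dot y-1)^2\le T/32$. By Chebyshev's inequality, at least half of the cells are active at every stage, for every path. The number of paths available before stage $k$ is at most
\[
2^{\,n_{k_1}+\dots+n_{k-1}}\le\ee^{n_k/2000}.
\]

Fix one such path $y$. Adding the tent of an active cell changes $Z^y$ by a Gaussian martingale which evolves only on that cell. These martingales are independent for different cells. On the middle half of the cell the tent lies in $[\ell_k/2,\ell_k]$. By Lemma \ref{scales}\,b), the final variance of the martingale therefore lies between $m_k^2\tau_k/32$ and $4m_k^2\tau_k$. This has two consequences.
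\begin{itemize}
\item[(i)] The final value exceeds $m_k\sqrt{\tau_k}/6$ with probability at least $0.15$. By Hoeffding's inequality this happens in at least $n_k/20$ cells, except with probability $\ee^{-n_k/400}$.
\item[(ii)] The martingale stays in $[-3m_k\sqrt T,3m_k\sqrt T]$, except with probability $2\ee^{-n_k}$.
\end{itemize}
By a union bound, (i) and (ii) hold for all stages, paths and active cells, except with probability at most $\sum_\K(\ee^{-n_k/500}+2n_k\ee^{-n_k/2})$. This is less than $\delta/2$ for large $k_1$.

On the good event, add at each stage exactly those tents whose martingale has a positive final value. Since $m_k/\sqrt{\ell_k}\ge\alpha_k^{3/4}$, the resulting path satisfies
\[
Z^y_{t''}\ge\sum_\K\frac{T\,m_k}{120\sqrt{\tau_k}}\ge cTA^{-1/4}\sum_\K\alpha_k\ge cTA^{3/4}
\]
with an absolute constant $c>0$. We choose $A$ so that this is at least $3$. At an intermediate time, each stage contributes nonnegative amounts from its completed cells, and it has at most one incomplete cell. Hence $\inf_tZ^y_t\ge-3\sum_\K m_k\ge-\frac1{10}$ for large $k_1$.

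Finally, approximate each of the finitely many paths uniformly by a smooth one with derivative in $[\frac12,\frac32]$ which equals $t$ near the endpoints. By Doob's inequality, we can arrange that no $Z^y$ changes by more than $\frac1{10}$, except with probability $\delta/2$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{converse}.}
Slowing time by a factor $c$ multiplies the drift by $c$ and the noise by $\sqrt c$. It therefore suffices, for any given $D>0$, to construct an example with modulus $10\mu$, with $|\tilde b|\le\frac32$, and with a bounded field $\hat b$ which satisfies (H1)(ii) with $\lambda=0$ and (H3$^{-D}$).

{\em The steerings.} Choose $T\le1$ with $DT\le\frac15$ and $100\mu(1)^2T\le\frac14$, and put $t_n:=(1-2^{-n})T$. For $n=1,2,\dots$ apply Lemma \ref{greedy} on $[t_{n-1},t_n]$, with $\delta=2^{-n-3}$ and $\K_0=\K_1\cup\dots\cup\K_{n-1}$. This yields $\K_n$ and $\Y_n$. At each step take $k_0$ so large that
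\begin{equation}\label{sparse}
100\,m_{\min\K_{n+1}}^2\,|\Y_1|\cdots|\Y_n|\le2^{-n-3},\qquad n\ge1.
\end{equation}
A {\em word} of length $n$ is an element $w=(y_1,\dots,y_n)$ of $\Y_1\times\dots\times\Y_n$. Let $y^w$ be the concatenation of its paths. Put $u_w:=\dot y_n\circ y_n^{-1}-1$, extended by zero. This function is smooth, bounded by $\frac12$ and supported in $(t_{n-1},t_n)$.

Choose nondegenerate closed intervals $E_w\subset[0,1]$, disjoint for words of equal length, such that $E_{w'}\subset E_w$ whenever $w'$ extends $w$. Choose smooth functions $0\le\psi_w\le1$ which equal $1$ on $E_w$ and have disjoint supports for words of equal length.

{\em The equation.} Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $0\le\chi'\le2$. Let $\vartheta$ be smooth, odd and nondecreasing, equal to $0$ on $[0,3]$ and to $1$ on $[4,\infty)$. Define
\begin{align*}
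\Sigma(x_1,x_2)&:=\sum_{n\ge1}\chi(x_1-n)f_{\K_n}(x_2),\qquad\hat b(x):=-D\big(\vartheta(x_1),\dots,\vartheta(x_d)\big),\\
\tilde b(x)&:=\Big(1+\sum_{n\ge1}\chi(x_1-n)\sum_{w\text{ of length }n}\psi_w(x_3)\,u_w(x_2)\Big)e_2,
\end{align*}
and consider
\begin{equation}\label{example}
\mathrm dX=(\hat b+\tilde b)(X)\dd t+e_1\Rea\big(\Sigma(X_1,X_2)\dd W\big).
\end{equation}
The sums are locally finite, so the coefficients are smooth. At each point at most one term of the double sum is nonzero, so $|\tilde b|\le\frac32$. The field $\hat b$ is monotone decreasing, and $x\cdot\hat b(x)\le-D(|x|-4d)$. By \eqref{lac}, $|\Sigma|\le\sum_km_k\le2\mu(1)$. By Lemma \ref{scales}\,a) and \eqref{conc}, $\Sigma$ has modulus $6\mu$ in $x_2$ and modulus $4\mu$ in $x_1$.

{\em Explosion.} For a word $w$ of length $n$, let $\zeta^w$ solve
\[
\mathrm d\zeta=-D\vartheta(\zeta)\dd t+\Rea\big(\Sigma(\zeta,y^w(t))\dd W\big),\qquad\zeta_0=3,\quad t\le t_n.
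\]
If $w'$ extends $w$, then $\zeta^{w'}$ extends $\zeta^w$. Call $w$ {\em good} if, for all $1\le m\le n$, we have $\zeta^w>m+1$ on $[t_{m-1},t_m]$ and $\zeta^w_{t_m}\ge m+3$. The empty word is good.

Let $w$ have length $n$ and last entry $y_n$, and put $f:=f_{\K_1\cup\dots\cup\K_n}$. As long as $\zeta^w\ge n+1$, the increment of $\zeta^w$ since time $t_{n-1}$ is the sum of $Z^{y_n}_t$ and three errors.
\begin{itemize}
\item The drift contributes at most $DT\le\frac15$ in absolute value.
\item The martingale $\Rea\int_{t_{n-1}}^tf(s)\dd W_s$ does not depend on $w$. By Doob's inequality, its absolute value exceeds $\frac15$ with probability at most $100\mu(1)^2T2^{-n}\le2^{-n-2}$.
\item The terms of $\Sigma$ with index above $n$ give a martingale whose integrand is bounded by $2m_{\min\K_{n+1}}$. By Doob's inequality and \eqref{sparse}, its absolute value exceeds $\frac15$ for some word of length $n$ with probability at most $2^{-n-3}$.
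\end{itemize}
With probability at least $\frac12$, none of these exceptional events occurs and the event in Lemma \ref{greedy} holds for every $n$. Then every good word of length $n-1$ has a good extension. Indeed, $\zeta_{t_{n-1}}\ge n+2$, and along the path supplied by Lemma \ref{greedy} the process $\zeta$ drops by at most $\frac45$ and gains at least $\frac75$ by time $t_n$. So good words of every length exist.

Pick $z_w\in E_w$, and let $X^w$ solve \eqref{example} with starting point $(3,0,z_w,0,\dots,0)\in\B_4$. While $t\in[t_{m-1},t_m]$ and $\zeta^w_t>m+1$, the second component of the drift at $(\zeta^w_t,y^w(t),z_w,0,\dots,0)$ equals $\dot y^w(t)$, and all later components vanish. By pathwise uniqueness, $X^w=(\zeta^w,y^w,z_w,0,\dots,0)$ until one of these inequalities first fails. Thus $|X^w_{t_n}|\ge n+3$ for every good word of length $n$. The cloud $(X^w)$ is therefore unbounded on $[0,T]$ with probability at least $\frac12$. A global continuous flow would be bounded on $[0,T]\times\B_4$. \hfill$\Box$

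\section{Appendix}

For the first two lemmas we use the auxiliary variables from the proof of Proposition \ref{lyap}, and $C$ depends only on $d$. Fix $r>0$ and let $Y=X+rG$, where $G$ is standard Gaussian and independent of $I$. Let $f=\ee^{-U}$ be the density of $Y$, and put
\[
S:=\nabla U(Y),\qquad H(p,x):=\int fU-\frac d2\log(2\pi\ee r^2).
\]
A bar denotes conditional expectation given $Y$. We also regard it as a function of the value of $Y$.

\begin{lemma}\label{entropy}
\begin{itemize}
\item[\rm a)] $H$ is concave in $p$, and $0\le H\le C+d\log(1+\bE|X|/r)$.
\item[\rm b)] If $|\zeta^i-\zeta^k|\le\mu(|x^i-x^k|)$ for all $i,k$, then $\|\zeta-\bar\zeta\|_4\le C\mu(r)$.
\item[\rm c)] $S=\bar G/r$ and $D_xH[v]=\bE[v\cdot S]$. If $(x^i-x^k)\cdot(v^i-v^k)\le\lambda|x^i-x^k|^2$ for all $i,k$, then $\bE[v\cdot S]\le2d\lambda$.
\item[\rm d)] Let $p$ be interior, and let $h^i\in\R$ satisfy $\bE h=0$. The second derivative at $t=0$ of $H\big((p^i(1+th^i))_i,\,x+tv\big)$ is at most
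\[
-\frac12\bE\,\bar h^2+2\,\bE\big[(h-\bar h)(v-\bar v)\cdot S\big]+\frac C{r^2}\,\bE\Big[|v-\bar v|^2\big(1+\overline{|G|^2}\big)\Big].
\]
\end{itemize}
\end{lemma}

\begin{proof}
a) Entropy is concave and $f$ is linear in $p$. This gives concavity and, by comparison with point masses, $H\ge0$. Comparison with a density proportional to $\ee^{-|y|/\bE|Y|}$ gives $\int fU\le C+d\log\bE|Y|$. Finally $\bE|Y|\le\bE|X|+r\sqrt d$.

b) Let $I'$ be a conditionally independent copy of $I$ given $Y$. Put $X':=x^{I'}$ and $G':=(Y-X')/r$. Then $G'$ is standard Gaussian and $|X-X'|\le r(|G|+|G'|)$. By Jensen's inequality and \eqref{conc},
\[
\|\zeta-\bar\zeta\|_4\le\|\zeta^I-\zeta^{I'}\|_4\le\mu(r)\,\big\|1+|G|+|G'|\big\|_4 .
\]

c) The conditional weight of $i$ given $Y=y$ is proportional to $p^i\exp\{-|y-x^i|^2/(2r^2)\}$. Differentiation gives
\begin{equation}\label{post}
\nabla U=\frac{\bar G}r,\qquad D^2U=\frac{\mathrm{Id}-\mathrm{Cov}(G\,|\,Y)}{r^2}\le\frac{\mathrm{Id}}{r^2},\qquad D\bar v=-\frac1r\,\overline{(v-\bar v)G^T}.
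\end{equation}
These functions and their derivatives grow at most polynomially, and $f$ has Gaussian tails. This justifies the integrations by parts below. Along the line in d), with dots denoting derivatives at $t=0$,
\begin{equation}\label{dots}
\dot f=f\bar h-\dv(f\bar v),\qquad\ddot f=-2\dv\big(f\,\overline{hv}\big)+\sum_{k,l}\partial_k\partial_l\big(f\,\overline{v_kv_l}\big).
\end{equation}
For $h=0$ we obtain $\dot H=\int\dot fU=\bE[v\cdot S]$. Since $\bE[v\cdot G]=0$ and $I,I'$ are exchangeable,
\[
\bE[v\cdot S]=\frac1r\,\bE\big[v^I\cdot(G'-G)\big]=\frac1{2r^2}\,\bE\big[(v^I-v^{I'})\cdot(X-X')\big].
\]
Under the one-sided condition this is at most $\frac\lambda2\bE|G-G'|^2\le2d\lambda$.

d) For a vector field $u$ put $\delta u:=\dv(fu)/f=\dv u-u\cdot\nabla U$. We have $\ddot H=\int\ddot fU-\int\dot f^2/f$, so \eqref{dots} gives
\[
\ddot H=2\,\bE\big[\overline{hv}\cdot\nabla U\big]+\bE[v\cdot D^2U\,v]-\bE(\bar h-\delta\bar v)^2 .
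\]
Integrate by parts twice, using $\partial_k\delta u=\delta(\partial_ku)-(D^2U\,u)_k$. This yields
\[
\bE(\delta u)^2=-\bE[u\cdot\nabla\delta u]=\bE[u\cdot D^2U\,u]+\bE\tr\big((Du)^2\big).
\]
With $u=\bar v$ we arrive at the identity
\begin{align*}
\ddot H={}&-\bE\,\bar h^2+2\,\bE[\bar h\dv\bar v]+2\,\bE\big[(h-\bar h)(v-\bar v)\cdot S\big]\\
&+\bE\big[(v-\bar v)\cdot D^2U\,(v-\bar v)\big]-\bE\tr\big((D\bar v)^2\big).
\end{align*}
Now $2\bar h\dv\bar v\le\frac12\bar h^2+2d|D\bar v|^2$ and $|\tr((D\bar v)^2)|\le|D\bar v|^2$. By \eqref{post}, $D^2U\le r^{-2}\mathrm{Id}$ and $|D\bar v|^2\le r^{-2}\,\overline{|v-\bar v|^2}\;\overline{|G|^2}$. The assertion follows.
\end{proof}

The next lemma is the orthogonality which produces the exponent in \eqref{V}.

\begin{lemma}\label{scores}
For all $l\ge0$ and all real $q_0,\dots,q_l$,
\[
\Big\|\sum_{j\le l}q_jr_jS_j\Big\|_4\le C\Big(\sum_{j\le l}q_j^2\Big)^{1/2}.
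\]
\end{lemma}

\begin{proof}
The density $f_j$ is the convolution of $f_{j+1}$ with a Gaussian density, and the same relation holds for the gradients. Hence $S_j=\bE[S_{j+1}\,|\,Y_j]$. By the Markov property, $(S_j)$ is a martingale for the filtration $\sigma(Y_0,\dots,Y_j)$. It has mean zero, and $\|S_j\|_4\le C/r_j$ by Lemma \ref{entropy}\,c). With $S_{-1}:=0$,
\[
\sum_{j\le l}q_jr_jS_j=\sum_{k\le l}r_k(S_k-S_{k-1})\sum_{j=k}^l2^{k-j}q_j .
\]
By the inequalities of Burkholder and Minkowski, the square of the $L^4$ norm is at most $C\sum_k(\sum_{j\ge k}2^{k-j}|q_j|)^2$. By Young's convolution inequality this is at most $4C\sum_jq_j^2$.
\end{proof}

The last lemma is a standard discretization of a concave function. We include the proof to fix the constants.

\begin{lemma}\label{scales}
Let $V=\infty$. There are numbers $1=\ell_1>\ell_2>\dots>0$ such that $m_k:=\mu(\ell_k)$ and $\alpha_k:=\min\{1,m_k^2/\ell_k\}^{2/3}$ satisfy
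\begin{equation}\label{lac}
m_{k+1}\le\frac{m_k}{100},\qquad\frac{\ell_{k+1}}{m_{k+1}}\le\frac1{100}\,\frac{\ell_k}{m_k},\qquad\sum_k\alpha_k=\infty .
\end{equation}
For finite $\K\subset\N$ put $f_\K(y):=\sum_{k\in\K}m_k\ee^{\ii y/\ell_k}$. Then the following hold.
\begin{itemize}
\item[\rm a)] $\sum_km_k|\ee^{\ii s/\ell_k}-1|\le6\mu(|s|)$ for all $s\in\R$.
\item[\rm b)] If $k\in\K$ and $0\le s\le\ell_k$, then $|f_\K(y+s)-f_\K(y)|\le2m_k$ for all $y$. If moreover $s\ge\ell_k/2$, then $|f_\K(y+s)-f_\K(y)|\ge m_k/4$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions $\mu(r)$ and $r/\mu(r)$ are continuous and nondecreasing. Both tend to zero as $r\downarrow0$, the second because $V=\infty$. Let $\ell_{k+1}$ be the largest number satisfying the first two inequalities in \eqref{lac}. One of them is then an equality. Accordingly, on $[\ell_{k+1},\ell_k]$ we have either $\mu(r)\le100\,m_{k+1}$ or $\mu(r)\le100\,r\,m_k/\ell_k$. In both cases, the integral in \eqref{V} over this interval is at most a constant times
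\[
(m_k^2/\ell_k)^{2/3}+(m_{k+1}^2/\ell_{k+1})^{2/3}.
\]
So these terms are not summable, and neither are the $\alpha_k$.

a) If $\ell_{k+1}<|s|\le\ell_k$, then the sum is at most
\[
|s|\sum_{j\le k}\frac{m_j}{\ell_j}+2\sum_{j>k}m_j\le2|s|\frac{m_k}{\ell_k}+4m_{k+1}\le6\mu(|s|).
\]
If $|s|>1$, it is at most $4\mu(1)$.

b) By \eqref{lac}, the terms with index other than $k$ contribute at most $\frac3{99}m_k$ in total. The $k$-th term contributes $2m_k\sin(s/(2\ell_k))$. This is at most $m_k$, and it is at least $0.49\,m_k$ when $s\ge\ell_k/2$.
\end{proof}

\end{document}
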